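\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\ch}[2]{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{criterion}[theorem]{Criterion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Tautological Modular Forms of Level Two and Degree Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every vector-valued Siegel modular form of degree three and level two is obtained by substituting the gradients of seven odd theta functions in a concomitant of seven ternary linear forms, and we determine exactly which concomitants occur. This extends a theorem of Cl\'ery and van der Geer from degree two to degree three. In higher degree no such description exists.
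\end{abstract}

\maketitle

\section{Introduction}

Vector-valued Siegel modular forms are sections of bundles made from the Hodge bundle. Suppose that an open part of the moduli space is a quotient of an open part of a vector space, and that the Hodge bundle comes from a representation. Then every modular form turns into an object of classical invariant theory. One wants to know exactly which objects arise, and to recover the modular forms by substituting in them a few basic, or tautological, forms.

In level one this was carried out by Cl\'ery, Faber and van der Geer, with binary sextics for degree $2$ in \cite{CFG1} and with ternary quartics for degree $3$ in \cite{CFG3}.

For level two and degree $2$, Cl\'ery and van der Geer \cite{CG} identify the ring of vector-valued modular forms with the ring of those covariants of six binary linear forms that satisfy ten order conditions. Their tautological forms are the gradients of the six odd theta functions, and each order is computed by an explicit substitution. They express the hope that part of this can be extended to degree $3$.

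In this paper we extend the whole statement to degree $3$. The tautological forms are the gradients $G_1,\ldots,G_7$ of the odd theta functions of an Aronhold set. We substitute them in concomitants $C$ of seven linear forms $l_i=l_{i,1}x_1+l_{i,2}x_2+l_{i,3}x_3$. The possible poles lie on the $36$ components of the hyperelliptic locus, and to these we attach $36$ orders. For a triple $J\subset\{1,\ldots,7\}$ let $w_J(C)$ be the order of $C$ in $s$ after the substitution
\begin{equation}\label{subJ}
l_{i,3}\longmapsto s\,l_{i,3}\qquad(i\notin J).
\end{equation}
With independent variables $u_i$, let $w_0(C)$ be its order in $s$ after the substitution
\begin{equation}\label{sub0}
l_i\longmapsto x_1+u_i\,x_2+(s\,u_i^2+s^2u_i^5)\,x_3\qquad(i=1,\ldots,7).
\end{equation}
Let $\vartheta_0$ be the theta constant whose characteristic is the sum of the Aronhold set, and $\chi_{18}$ the product of the $36$ even theta constants. Weight $(a,b,k)$ refers to the representation of $\GL_3$ of highest weight $(a+b+k,b+k,k)$. In level two there are no non-zero forms with $a+k$ odd.

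\begin{theorem}\label{main}
Let $a,b\geq0$ and $k$ be integers with $a+k$ even, and put
$$
d=10a+8b+6k,\qquad n=26a+20b+14k .
$$
Consider the concomitants $C$ of type $(a,b)$ and of degree $d$ in each $l_i$ with
$$
w_J(C)\geq d/4\ \text{ for all $35$ triples $J$},\qquad w_0(C)\geq n+d/4 .
$$
The map
$$
\nu(C)=\frac{C(G_1,\ldots,G_7)}{\vartheta_0^{\,n}\,\chi_{18}^{\,d/4}}
$$
is an isomorphism from the space of these concomitants onto $M_{a,b,k}(\Gamma_3[2])$.
\end{theorem}

Since $d$ and $n$ are linear in the weight, this describes the ring $\mathcal R(\mathcal A_3[2])$ of all vector-valued modular forms as an explicit subring of a finitely generated ring of concomitants. We also compute the order of $\nu(C)$ along each of the $63$ boundary divisors, which characterizes the cusp forms, and we extend the description to level $(4,8)$. Finally we observe that in degree $g\geq4$ the ring of modular forms of level two cannot be embedded in any ring of concomitants. So, for $g\geq2$, a description of this kind exists in level two exactly when $g\leq 3$.

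Two phenomena have no counterpart in degree $2$. Along the divisor of $\vartheta_0$ all seven gradients become collinear, and we need to know to second order how they do so; this gives \eqref{sub0}. Along seven of the boundary divisors the Hodge bundle differs from the standard bundle on the space of linear forms; this accounts for the coefficients of $a$ and $b$ in $d$.

The relation between seven points in the plane and curves of genus $3$ with level two structure is classical, see \cite{DO,Do}. The closest earlier work in level two is that of Grushevsky and Salvati Manni \cite{GSM}, who substitute gradients in scalar invariants of seven points to study the Coble quartic; see also \cite{FS}. The degeneration of a quartic to a double conic that we use is the one of \cite{CFG3}, and Aronhold sets in such degenerations are studied in \cite{LLR}. The recent paper \cite{CG2} treats the rings of scalar-valued forms of genus $3$ in level one. We work over $\CC$ and make no claim about positive characteristic.

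\section{Theta constants and the gradients of an Aronhold set}

Let $V$ be the space of linear forms in $x=(x_1,x_2,x_3)$, which we identify with their columns of coefficients. With a second set of variables $y$ we put $l\wedge l'=l(x)l'(y)-l(y)l'(x)$. The products of $a$ factors $l(x)$ and $b$ factors $l\wedge l'$ span a space $W_{a,b}\subset\CC[x,y]$. It carries the irreducible representation $\rho_{a,b}$ of $\GL(V)$ of highest weight $(a+b,b,0)$.

For $\gamma\in\Gamma_3=\mathrm{Sp}(6,\ZZ)$ let $\alpha_\gamma(\tau)\in\GL_3$ be the standard factor of automorphy. A modular form of weight $(a,b,k)$ on a subgroup of $\Gamma_3$ is a holomorphic map $F:\mathfrak H_3\to W_{a,b}$ that is fixed by the operators
$$
F|\gamma=\det(\alpha_\gamma)^{-k}\rho_{a,b}(\alpha_\gamma)^{-1}(F\circ\gamma)
$$
for $\gamma$ in that subgroup. Forms are multiplied inside $\CC[x,y]$.

For a characteristic $m=\ch{\varepsilon}{\delta}$ with $\varepsilon,\delta\in\{0,1\}^3$ put
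$$
\vartheta_m(\tau,z)=\sum_{r\in\ZZ^3+\varepsilon/2}e^{\pi i\,(r\tau r^t+2r(z+\delta/2)^t)} .
$$
For even $m$ we have the theta constant $\vartheta_m=\vartheta_m(\tau,0)$. For odd $m$ we have the gradient $G_m=\sum_j(\partial\vartheta_m/\partial z_j)(\tau,0)\,x_j$, with values in $V$. We use the following known facts.

\begin{itemize}
\item[(T1)] \cite[Ch.~V]{Ig2} The group $\Gamma_3$ acts affinely on the characteristics, and
$$
\vartheta_{\gamma m}\circ\gamma=\kappa\det(\alpha_\gamma)^{1/2}\vartheta_m,\qquad
G_{\gamma m}\circ\gamma=\kappa\det(\alpha_\gamma)^{1/2}\alpha_\gamma G_m ,
$$
with $\kappa=\kappa(\gamma,m)$ an eighth root of unity. For $\gamma\in\Gamma_3[2]$ we have $\gamma m=m$ and $\kappa^4=1$.
\item[(T2)] \cite{Ig1}, \cite[\S3]{CFG3} The form $\chi_{18}$ has weight $18$ and level one, and its divisor in $\mathfrak H_3$ is reduced. The points outside this divisor are the period matrices of smooth plane quartics. The points where exactly one theta constant vanishes are those of smooth hyperelliptic curves.
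\item[(T3)] \cite[\S2.3]{NR} At a period matrix of a smooth curve, $G_m$ is a non-zero differential whose divisor is twice the odd theta characteristic $m$. For a quartic the $G_m$ thus define the $28$ bitangents.
\item[(T4)] \cite[Ch.~V]{Ig2} The ring of scalar-valued modular forms on $\Gamma_3[4,8]$ is the integral closure of $\CC[\vartheta_m\vartheta_{m'}]$ in its field of fractions.
\end{itemize}

An \emph{Aronhold set} consists of seven odd characteristics such that the sum of any three of them is even. There are $288$ such sets, and $\Gamma_3/\Gamma_3[2]$ acts simply transitively on the ordered ones, see \cite[\S6.1]{Do}, \cite[\S2.1]{NR}. An example is
\begin{equation}\label{weberset}
\ch{111}{111},\ \ch{001}{011},\ \ch{011}{001},\ \ch{101}{100},\ \ch{100}{101},\ \ch{110}{010},\ \ch{010}{110}.
\end{equation}
Fix any ordered Aronhold set $m_1,\ldots,m_7$, and write $G_i=G_{m_i}$ and $G=(G_1,\ldots,G_7)$. The letters $I,J$ always denote triples in $\{1,\ldots,7\}$. The even characteristics are $m_1+\cdots+m_7$ and the sums $\sum_{i\in J}m_i$. We denote their theta constants by $\vartheta_0$ and $\vartheta_J$. The index $\pi$ runs over $0$ and the $35$ triples, and $H_\pi\subset\mathfrak H_3$ is the divisor of $\vartheta_\pi$.

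For $I=\{i,j,h\}$ with $i<j<h$ put $p_I=\det(l_i,l_j,l_h)$. We write $\doteq$ for equality up to a non-zero constant. The Riemann--Jacobi formula \cite[Prop.~2.1, Cor.~2.1]{NR} says that
\begin{equation}\label{RJ}
p_I(G)\doteq\vartheta_0\prod_{J\cap I=\emptyset}\vartheta_J .
\end{equation}

\begin{lemma}\label{birational}
The gradients $G_1,\ldots,G_7$ define a birational map from $\mathcal A_3[2]$ to the space of ordered $7$-tuples of points of the plane up to projective equivalence.
\end{lemma}
\begin{proof}
By Aronhold's theorem \cite[\S6.1.2]{Do} a general quartic is determined by the seven bitangents of an Aronhold set. Their order determines the level structure. So the map is generically injective, and both spaces have dimension $6$.
\end{proof}

\section{Rings of concomitants}

A \emph{concomitant} of type $(a,b)$ is an $\SL(V)$-equivariant polynomial map $C:V^{\oplus7}\to W_{a,b}$ that is homogeneous of some degree $d_i$ in each $l_i$. It satisfies
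\begin{equation}\label{equiv}
C(\lambda_1gl_1,\ldots,\lambda_7gl_7)=\prod_i\lambda_i^{d_i}\cdot\det(g)^e\rho_{a,b}(g)\,C(l_1,\ldots,l_7)
\end{equation}
for $g\in\GL(V)$ and $\lambda_i\in\CC^*$, where $3e=\sum d_i-a-2b$. By the first fundamental theorem \cite{We}, the ring of concomitants is generated by the $l_i$, the $l_i\wedge l_j$ and the $p_I$. By (T1), $C(G)$ is a modular form of weight $(a,b,e+\sum d_i/2)$ on $\Gamma_3[2]$ with a multiplier of finite order. By Lemma \ref{birational} it vanishes identically only if $C=0$.

Let $q_i$ be the $6\times6$ determinant of the coefficients of the squares $l_j^2$ with $j\neq i$. It has degree $2$ in each of these $l_j$, and $e=4$. It vanishes when the six points $l_j$ lie on a conic. The polynomials $p_I$ and $q_i$ are irreducible. We put
$$
\Delta=\prod_Ip_I\prod_iq_i ,
$$
an invariant of degree $27$ in each $l_i$.

The orders $w_\pi$ were defined by \eqref{subJ} and \eqref{sub0}. Under \eqref{sub0} the leading term of $p_I$ is $s$ times a Vandermonde determinant. The determinant $q_i$ becomes $\pm s^4$ times a constant multiple of the determinant with rows
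$$
(1,\ u_j,\ u_j^2,\ v_j,\ u_jv_j,\ v_j^2),\qquad v_j=u_j^2+su_j^5 .
$$
After subtracting the third column from the fourth we see that its leading term is a non-zero multiple of $s^5$ times a Vandermonde determinant. Hence
\begin{equation}\label{w0values}
w_0(p_I)=1,\qquad w_0(q_i)=5 .
\end{equation}

Let $Y_J\subset V^{\oplus7}$ be the locus where the four forms $l_i$ with $i\notin J$ span a space of dimension at most $2$. It is irreducible of codimension $2$, and smooth where this span has dimension $2$. It is the union of the $\SL(V)$-translates of the linear space given by $l_{i,3}=0$ for $i\notin J$. Now $w_J(C)$ is the multiplicity of $C$ at a general point of this linear space, and multiplicities are constant on orbits. Therefore
\begin{equation}\label{wJmult}
w_J(C)=\mult_{Y_J}(C).
\end{equation}

\begin{definition}
Let $\mathcal C'$ be the ring spanned by the concomitants that have the same degree $d$ in all $l_i$, with $d$ divisible by $4$. For such a concomitant $C\neq0$ of type $(a,b)$ put
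$$
k=(d-10a-8b)/6,\qquad n=26a+20b+14k,
$$
define $\nu(C)$ by the formula of Theorem \ref{main}, and put
$$
v_J(C)=w_J(C)-d/4,\qquad v_0(C)=w_0(C)-n-d/4 .
$$
\end{definition}

The ring $\mathcal C'$ is finitely generated, since it is the ring of invariants of a diagonalizable group acting on the ring of all concomitants. The relation $3e=7d-a-2b$ shows that $k$ is an integer and that $e=23a+18b+14k$. As $4$ divides $d$, the sum $a+k$ is even and $4$ divides $n$. Moreover
\begin{equation}\label{weights}
e+\frac{7d}{2}-\frac n2-\frac{18d}{4}=k,\qquad \frac{7d+n}{4}-e=a+b .
\end{equation}
By (T1) and the first of these identities, $\nu(C)$ is a meromorphic modular form of weight $(a,b,k)$ on $\Gamma_3[2]$ with trivial multiplier. We thus have an injective homomorphism
$$
\nu:\mathcal C'\longrightarrow\mathcal R(\mathcal A_3[2])[1/\chi_{18}] .
$$

\section{A criterion for holomorphicity}

We shall show that $w_\pi(C)$ is the order of $C(G)$ along $H_\pi$. We begin with $H_0$, for which we write down a family of quartics together with an Aronhold set of bitangents.

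\begin{lemma}\label{arc}
Let $\tau_0\in H_0$ be a point where no other theta constant vanishes. Then $\tau_0$ is a period matrix of a curve $z^2=\prod_{i=1}^7(u-u_i)$ on which $m_i$ is the sum of the Weierstrass points over $u_i$ and $\infty$. For any such $u_1,\ldots,u_7$ there is a holomorphic arc $\tau(\zeta)$ with $\tau(0)=\tau_0$ along which
$$
G_i=\lambda_i\,A\,\big(x_1+\tilde u_i\,x_2+(\tilde s\,\tilde u_i^2+\tilde s^2\tilde u_i^5)\,x_3\big).
$$
Here $\lambda_i\in\CC^*$, $A\in\GL(V)$, $\tilde u_i$ and $\tilde s$ depend holomorphically on $\zeta$, we have $\tilde u_i(0)=u_i$, and $\tilde s$ has a zero of order exactly $2$ at $\zeta=0$.
\end{lemma}

\begin{proof}
The odd theta characteristics of a hyperelliptic curve are the sums of two distinct Weierstrass points. The seven that contain a given Weierstrass point form an Aronhold set, whose sum is the vanishing even characteristic. This accounts for all $288/36=8$ Aronhold sets with that sum, and proves the first statement.

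\smallskip
\emph{Step 1: the family.} Let $\beta$ be the mean of the $u_i$ and write
$$
f(u)=\prod_i(u-u_i+\beta)=u^7+f_5u^5+f_4u^4+\cdots+f_0 .
$$
We use the classical construction of a quartic from a quadratic vector field. For $l=Xx_1+Yx_2+Zx_3$ put $N(l)=N_1x_1+N_2x_2+N_3x_3$ with
\begin{align*}
N_1&=s\,YZ-sf_5Z^2,\\
N_2&=(1+sf_4)Z^2+s^2(f_2X+f_3Y)Z+s^3(f_0X+f_1Y)X,\\
N_3&=s\,XZ-s^2Y^2 .
\end{align*}
For a point $x$, restrict the quadratic form $l\mapsto N(l)(x)$ to the pencil $l(x)=0$. The discriminant of the restriction is a bordered Hessian determinant, so it is a quartic form $\Phi(x)$. In the chart $x_2=1$ we have $Y=-x_1X-x_3Z$, and the restriction is $c_0Z^2+c_1XZ+c_2X^2$ with
\begin{align*}
c_0&=1+s(f_4-f_5x_1-x_1x_3)-s^2(f_3x_3+x_3^3),\\
c_1&=s(x_3-x_1^2)+s^2(f_2-f_3x_1-2x_1x_3^2)-s^3f_1x_3,\\
c_2&=-s^2x_1^2x_3+s^3(f_0-f_1x_1).
\end{align*}
Hence $\Phi=c_1^2-4c_0c_2=s^2(Q^2+sR)$, where $Q=x_1^2+x_2x_3$ and $R$ is a quartic form depending polynomially on $s$. For $s=0$ and $x_2=1$ we find
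$$
R=2(x_3-x_1^2)(f_2-f_3x_1-2x_1x_3^2)+4x_1^2x_3(f_4-f_5x_1-x_1x_3)-4(f_0-f_1x_1).
$$
At the point $(-u,1,-u^2)$ of the conic $Q=0$ this equals $-4f(u)$.

Put $s=\zeta^2$ and consider the curves
$$
Q=\zeta z,\qquad z^2+R=0
$$
in $\mathbb P(1,1,1,2)$. For $\zeta=0$ we get our hyperelliptic curve, with $(0:0:1)$ as the branch point $\infty$. So the family is smooth near $\zeta=0$, and for $\zeta\neq0$ its fibre is the quartic $\Phi=0$. By adjunction $x_1,x_2,x_3$ give a frame of the Hodge bundle. Let $\tau(\zeta)$ be the period matrix, chosen with $\tau(0)=\tau_0$.

\smallskip
\emph{Step 2: seven bitangents.} Let $s\neq0$ and $l=x_1+ux_2+svx_3$. Then $N(l)$ is proportional to $l$ if and only if
\begin{gather*}
v=u^2+suv^2-s^2f_5v^3,\\
uv^3+f_5uv^2+f_4v^2+f_3uv+f_2v+f_1u+f_0=sf_5v^4 .
\end{gather*}
In that case $(X,Z)=(1,sv)$ is a zero of $c_0Z^2+c_1XZ+c_2X^2$ for every $x$ on the line $l=0$. So $\Phi=(c_1+2svc_0)^2$ on this line, which is therefore a bitangent.

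For $s=0$ the two equations reduce to $v=u^2$ and $f(u)=0$. As $f$ has simple roots, there are seven holomorphic solutions $(\hat u_i(s),\hat v_i(s))$, with
$$
\hat u_i(0)=u_i-\beta,\qquad \hat v_i=\hat u_i^2+s\hat u_i^5+O(s^2).
$$
The bitangent $\ell_i=x_1+\hat u_ix_2+s\hat v_ix_3$ tends to the chord of the conic through the $i$th branch point and $\infty$. By (T3) the $28$ bitangents tend to the $28$ chords, which are distinct. So $G_i=\lambda_iA\ell_i$ along the arc, with holomorphic units $\lambda_i$ and a holomorphic change of frame $A$.

\smallskip
\emph{Step 3: the normal form.} Write $\ell_i=D_s(1,\hat u_i,\hat v_i)^t$ with $D_s=\mathrm{diag}(1,1,s)$. The quadratic form $K=XZ-Y^2$ is preserved by the linear maps
\begin{align*}
T(X,Y,Z)&=(X,\ Y+\beta X,\ Z+2\beta Y+\beta^2X),\\
S_\eta(X,Y,Z)&=(X-2\eta Y+\eta^2Z,\ Y-\eta Z,\ Z).
\end{align*}
On the conic $K=0$, with points $(1,u,u^2)$, they act by $u\mapsto u+\beta$ and $u\mapsto u/(1-\eta u)$. Since $K$ is non-degenerate, we can attach linearly to each polynomial $\phi$ of degree at most $4$ a matrix $M_\phi$ such that $K\circ(1+sM_\phi)$ has the value $s\phi(u)+O(s^2)$ at $(1,u,u^2)$.

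Put $h=S_\eta(1+sM_\phi)T$, and define $\tilde u_i,\tilde v_i$ by requiring that $h(1,\hat u_i,\hat v_i)^t$ be proportional to $(1,\tilde u_i,\tilde v_i)^t$. The functions
$$
E_i=(\tilde v_i-\tilde u_i^2)/s-\sigma\tilde u_i^5
$$
are holomorphic in $(s,\eta,\phi,\sigma)$ for small $s$ and $\eta$, and for $s=0$ they equal
$$
\frac{(u_i-\beta)^5+\phi(u_i)}{(1-\eta u_i)^4}-\frac{\sigma u_i^5}{(1-\eta u_i)^5}.
$$
These vanish at $\eta=0$, $\sigma=1$, $\phi=u^5-(u-\beta)^5$. There the derivatives of $E_i$ with respect to the five coefficients of $\phi$, to $\sigma$ and to $\eta$ are $1,u_i,\ldots,u_i^4,-u_i^5,-u_i^6$. They form an invertible matrix, so we can solve $E_1=\cdots=E_7=0$ for $\eta,\phi,\sigma$ as holomorphic functions of $s$.

Put $\tilde s=\sigma s$, so that $\tilde v_i=\tilde u_i^2+\tilde s\tilde u_i^5$. At $s=0$ we have $h=T$, which fixes $(0,0,1)^t$. Therefore $D_{\tilde s}\,h\,D_s^{-1}$ is holomorphic and invertible at $s=0$. It takes each $\ell_i$ to a unit multiple of the linear form in the statement.
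\end{proof}

\begin{proposition}\label{order0}
For every concomitant $C\neq0$, the order of $C(G)$ along each component of $H_0$ is $w_0(C)$.
\end{proposition}
\begin{proof}
Near a general point $\tau_0$ of the component write $C(G)=\vartheta_0^rF'$ with $F'(\tau_0)\neq0$. By Lemma \ref{arc} and \eqref{equiv}, the order of $C(G)$ along the arc is at least $2w_0(C)$. Equality holds if the leading coefficient of $C$ under \eqref{sub0} does not vanish at $(u_1,\ldots,u_7)$. For $p_I$ this is always the case, so $\vartheta_0$ has order $2$ along the arc by \eqref{RJ}. Thus $r\geq w_0(C)$, and in particular $w_0(C)$ is finite. A small change of the $u_i$ moves $\tau_0$ inside the same component and keeps $F'(\tau_0)\neq0$. So we may assume that the leading coefficient of $C$ does not vanish, and then $r=w_0(C)$.
\end{proof}

This gives a short proof of the following companion of \eqref{RJ}, which is of a classical kind.

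\begin{lemma}\label{conic}
We have $q_i(G)\doteq\vartheta_0^5\prod_{J\ni i}\vartheta_J$.
\end{lemma}
\begin{proof}
The form $q_i(G)$ has weight $10$, and order $5$ along $H_0$ by \eqref{w0values}. On $H_J$ the four points $G_j$ with $j\notin J$ are collinear, by \eqref{RJ}. If $i\in J$, the six points $G_j$ with $j\neq i$ then lie on a conic. There are $15$ such $J$. So the quotient of the two sides is a non-zero holomorphic form of weight $0$ with a multiplier of finite order, hence a constant.
\end{proof}

All other divisors will be handled by one Jacobian determinant. Let $L=(L_1,\ldots,L_7)$ be a holomorphic map from an open subset $B\subset\CC^6$ to $V^{\oplus7}$. It defines a map between manifolds of dimension $21$,
$$
\Psi_L:B\times\SL(V)\times(\CC^*)^7\longrightarrow V^{\oplus7},\qquad(z,g,\lambda)\longmapsto(\lambda_i\,gL_i(z))_i .
$$
Let $\Omega(L)$ be its Jacobian determinant at $(z,1,1)$. The columns are the six partial derivatives of $L$, the vectors $(\xi L_i)_i$ for $\xi$ in a basis of $\mathfrak{sl}(V)$, and the seven vectors $(0,\ldots,L_i,\ldots,0)$. At other points $(z,g,\lambda)$ the Jacobian determinant is a unit times $\Omega(L)$. For holomorphic $\lambda_i:B\to\CC^*$ and $A:B\to\GL(V)$ we have
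\begin{equation}\label{rule}
\Omega(\lambda_1AL_1,\ldots,\lambda_7AL_7)=\det(A)^7\prod_i\lambda_i^3\cdot\Omega(L).
\end{equation}
Indeed, the derivatives of $A$ and $\lambda_i$ only add combinations of the last fifteen columns to the first six, and conjugation by $A$ has determinant $1$ on $\mathfrak{sl}(V)$.

\begin{lemma}\label{blowup}
Let $t$ be one of the coordinates on $B$. Suppose that $L$ maps $\{t=0\}$ into a subvariety $Y$ of codimension $2$ that is stable under $\SL(V)\times(\CC^*)^7$.
\begin{itemize}
\item[(i)] The function $\Omega(L)$ vanishes on $\{t=0\}$.
\item[(ii)] Suppose that it vanishes to order $1$, that $Y$ is irreducible and that $L$ maps $\{t=0\}$ into the smooth locus of $Y$. Then for every concomitant $C$ the order of $C(L)$ along $\{t=0\}$ is $\mult_Y(C)$.
\end{itemize}
\end{lemma}
\begin{proof}
On $\{t=0\}$ the restriction of $\Psi_L$ has rank at most $19$, which gives (i).

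For (ii) choose local coordinates $\xi_1,\ldots,\xi_{21}$ with $Y=\{\xi_1=\xi_2=0\}$, and pull them back by $\Psi_L$. Near a general point of $\{t=0\}$ we may assume that $\xi_1$ is $t^r$ times a unit, with $r\geq1$, and that $\xi_2/\xi_1$ is holomorphic. The form
$$
d\xi_1\wedge\cdots\wedge d\xi_{21}=\xi_1\,d\xi_1\wedge d(\xi_2/\xi_1)\wedge d\xi_3\wedge\cdots\wedge d\xi_{21}
$$
has order $1$. So $r=1$, and $\xi_1,\xi_2/\xi_1,\xi_3,\ldots,\xi_{21}$ are local coordinates on the source. They are also coordinates on the blow-up along $Y$, with exceptional divisor $\xi_1=0$. Thus $C\circ\Psi_L$ has order $\mult_Y(C)$, and by \eqref{equiv} so does $C(L)$.
\end{proof}

\begin{lemma}\label{jacobian}
In the coordinates $\tau_{ij}$ we have $\Omega(G)\doteq\vartheta_0^7\,\chi_{18}$.
\end{lemma}
\begin{proof}
By Lemma \ref{birational}, $\Omega(G)$ is not identically zero. The Jacobian determinant of $\tau\mapsto\gamma\tau$ is $\det(\alpha_\gamma)^{-4}$. So by (T1) and \eqref{rule}, $\Omega(G)$ is a modular form of weight $4+7+21/2=43/2$ with a multiplier of finite order. This is also the weight of $\vartheta_0^7\chi_{18}$. It therefore suffices to show that $\Omega(G)$ vanishes on each $H_J$, and to order at least $8$ on $H_0$.

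By \eqref{RJ} the map $G$ takes $H_J$ into $Y_J$, so Lemma \ref{blowup}(i) gives the first claim. Near a general point of $H_0$ the vectors $G_1,G_2$ are independent, by Lemma \ref{arc}. Complete them to an invertible matrix $A$. As $\vartheta_0$ divides all $p_I(G)$, we can write
$$
G_i=A\,\mathrm{diag}(1,1,\vartheta_0)\,L_i
$$
with holomorphic $L_i$. Then $\Omega(G)$ is a unit times $\vartheta_0^7\,\Omega(L)$, and $q_i(G)$ is a unit times $\vartheta_0^4\,q_i(L)$. By Lemma \ref{conic}, $L$ maps $H_0$ into the locus $q_6=q_7=0$, which has codimension $2$. Hence $\Omega(L)$ vanishes on $H_0$.
\end{proof}

\begin{proposition}\label{order}
For every concomitant $C\neq0$ and every $\pi$, the order of $C(G)$ along each component of $H_\pi$ is $w_\pi(C)$.
\end{proposition}
\begin{proof}
The case $\pi=0$ is Proposition \ref{order0}. At a general point of $H_J$ we have $p_I(G)\neq0$ whenever $I$ meets $J$. So any two of the $G_i$ are independent, and $G$ is a smooth point of $Y_J$. By Lemma \ref{jacobian}, $\Omega(G)$ has order $1$ along $H_J$. Now apply Lemma \ref{blowup}(ii) and \eqref{wJmult}.
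\end{proof}

The denominator in the definition of $\nu$ has order $d/4$ along $H_J$ and $n+d/4$ along $H_0$. We conclude the following.

\begin{criterion}\label{criterion}
For a non-zero concomitant $C$ in $\mathcal C'$, the order of $\nu(C)$ along $H_\pi$ is $v_\pi(C)$. In particular $\nu(C)$ is holomorphic if and only if $v_\pi(C)\geq0$ for all $36$ indices $\pi$.
\end{criterion}

\section{From modular forms to concomitants}

It remains to show that every modular form is in the image of $\nu$. We first construct a concomitant on the open set $U\subset V^{\oplus7}$ where $\Delta\neq0$. Put
$$
P_0=\prod_iq_i,\qquad P_J=\prod_{i\in J}q_i\prod_{\#(I\cap J)\ \mathrm{even}}p_I .
$$
These invariants have degree $12$ in each $l_i$. From \eqref{RJ} and Lemma \ref{conic} we get a version of Weber's formula:
\begin{equation}\label{weber}
P_\pi(G)\doteq\vartheta_\pi^4\cdot\vartheta_0^{28}\chi_{18}^3 .
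\end{equation}
For $\pi=0$ this is immediate. In $P_J(G)$ the exponent of $\vartheta_0$ is $15+16$, and that of $\vartheta_{J'}$ is $3+4$, $2+1$, $1+2$ or $0+3$ according as $\#(J\cap J')$ is $3$, $2$, $1$ or $0$.

\begin{lemma}\label{functions}
Let $f$ be a scalar-valued modular form of weight $18r$ on $\Gamma_3[2]$. Then $f/\chi_{18}^r=\varphi(G)$ for a regular function $\varphi$ on $U$ that is invariant under $\GL(V)\times(\CC^*)^7$.
\end{lemma}
\begin{proof}
By Lemma \ref{birational} there is an invariant rational function $\varphi$ with this property. By (T4) the form $f$ is integral over $\CC[\vartheta_\pi^4]$. Hence $f/\vartheta_0^{36r}$ is integral over the ring generated by the quotients $\vartheta_\pi^4/\vartheta_{\pi'}^4$. So is $\vartheta_0^{36}/\chi_{18}$, since its fourth power lies in that ring. By \eqref{weber}, $\varphi$ is thus integral over the ring generated by the $P_\pi/P_{\pi'}$, which are regular on $U$. As $U$ is smooth, $\varphi$ is regular on $U$.
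\end{proof}

From now on $F$ is a non-zero element of $M_{a,b,k}(\Gamma_3[2])$. We take $d$ and $n$ as in Theorem \ref{main}, and $e=23a+18b+14k$.

\begin{lemma}\label{rational}
There is a regular map $C:U\to W_{a,b}$ that satisfies \eqref{equiv} with all $d_i=d$, and such that
\begin{equation}\label{CF}
C(G)=\vartheta_0^n\,\chi_{18}^{d/4}\,F .
\end{equation}
\end{lemma}
\begin{proof}
The matrix $A(l)$ with columns $p_{234}l_1$, $p_{134}l_2$, $p_{124}l_3$ is $\SL(V)$-equivariant and invertible on $U$. It has degree $1$ in each of $l_1,\ldots,l_4$. So $\rho_{a,b}(A(l))$ has degree $a+2b$ in each of these. Every multidegree whose sum is divisible by $3$ is that of a Laurent monomial in the $p_I$, and $7d-4(a+2b)$ is divisible by $3$. We can therefore multiply $\rho_{a,b}(A(l))$ by such a monomial to get a matrix $\Lambda(l)$ of degree $d$ in every $l_i$. Its columns satisfy \eqref{equiv}.

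By (T1) and \eqref{weights}, the function $\Lambda(G)^{-1}\vartheta_0^n\chi_{18}^{d/4}F$ is invariant under $\Gamma_3[2]$. By \eqref{RJ} it becomes holomorphic after multiplication by a power of $\chi_{18}$. Lemma \ref{functions} shows that it equals $\varphi(G)$ for an invariant regular map $\varphi:U\to W_{a,b}$. Take $C=\Lambda\varphi$.
\end{proof}

The possible poles of $C$ lie on $p_I=0$ and $q_i=0$. These correspond to boundary divisors of $\mathcal A_3[2]$. Put $t=e^{\pi i\tau_{33}}$, and use $t$ and the other five entries of $\tau$ as coordinates. By the Koecher principle $F|\gamma$ is holomorphic at $t=0$ for every $\gamma\in\Gamma_3$. Its order in $t$ is the order of $F$ along one of the $63$ boundary divisors, and $F$ is a cusp form exactly when all these orders are positive.

Let $Y_{ij}\subset V^{\oplus7}$ be the locus where $l_i$ and $l_j$ are dependent. Viewing $C$ as a function of $(l,x,y)$, we also consider the irreducible locus
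$$
Z_i=\{q_i=l_i(x)=l_i(y)=0\}\subset V^{\oplus7}\times\CC^3\times\CC^3 .
$$

\begin{proposition}\label{boundary}
The map $C$ of Lemma \ref{rational} is a polynomial. The orders of $F$ along the $35+7+21$ boundary divisors are
$$
\mult_{\{p_I=0\}}(C),\qquad \mult_{Z_i}(C)-(a+b),\qquad \mult_{Y_{ij}}(C)-(4a+3b+2k).
$$
\end{proposition}

\begin{proof}
By (T1), the identity \eqref{CF} persists up to a constant if we replace $F$ by $F|\gamma$ and each $m_i$ by $\gamma^{-1}m_i$. So we may work at $t=0$, with an ordered Aronhold set of our choice. The word unit will refer to a general point of $t=0$.

The theta series show the following for $m=\ch{\varepsilon}{\delta}$. If $m$ is even, then $\vartheta_m$ is $t^{\varepsilon_3/4}$ times a unit. Sixteen even characteristics have $\varepsilon_3=1$, so $\chi_{18}$ has order $4$. If $m$ is odd, then $t^{-\varepsilon_3/4}G_m$ is holomorphic. If moreover $\varepsilon_3=0$, then at $t=0$ the third coordinate of $G_m$ vanishes, and the first two form the gradient of an odd theta function of degree $2$.

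Let $S$ be the set of $i$ for which $m_i$ has $\varepsilon_3=1$, that is, for which $G_i$ vanishes at $t=0$. Then $\vartheta_0$ has order $0$ if $\#S$ is even and order $1/4$ if $\#S$ is odd. Passing from the coordinate $\tau_{33}$ to $t$ divides $\Omega$ by $\pi it$. So by Lemma \ref{jacobian}, in our coordinates $\Omega(G)$ has order $3$ if $\#S$ is even and order $19/4$ if $\#S$ is odd.

Let $o_1,\ldots,o_6$ be the odd characteristics of degree $2$; the sum of any three of them is even. We write $(o;\varepsilon_3,\delta_3)$ for $o$ extended by a third column.

\smallskip
\emph{Case $\#S=4$.} Take the set \eqref{weberset}, for which $S=\{1,2,3,4\}$, and let $I=\{5,6,7\}$. Put $L_i=t^{-1/4}G_i$ for $i\in S$ and $L_i=G_i$ for $i\in I$. By \eqref{rule}, $\Omega(L)$ has order $3-3=0$, so $\Psi_L$ is a local isomorphism at a general point of $t=0$. By \eqref{RJ}, $p_I(L)$ has order $1$. By \eqref{CF},
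$$
C(L)=t^{-d}\,C(G)=\text{unit}\cdot F .
$$
Thus $C$ is holomorphic near a point of the irreducible hypersurface $p_I=0$. So it has no pole along this hypersurface, and its order there is the order of $F$.

\smallskip
\emph{Case $\#S=1$.} Take the Aronhold set
$$
(o_1;0,1),\ (o_2;0,0),\ \ldots,\ (o_6;0,0),\ (o_1;1,0),
$$
for which $S=\{7\}$. With $D=\mathrm{diag}(1,1,t)$ put $L_i=D^{-1}G_i$ for $i\leq6$ and $L_7=t^{3/4}D^{-1}G_7$. These are holomorphic, and $\Omega(L)$ has order $19/4+9/4-7=0$. So $\Psi_L$ is again a local isomorphism. By Lemma \ref{conic}, $q_7(L)=t^{-4}q_7(G)$ has order $20/4-4=1$. By \eqref{equiv}, \eqref{CF} and the second identity in \eqref{weights},
\begin{equation}\label{modification}
C(L)=t^{3d/4-e}\rho_{a,b}(D)^{-1}C(G)=\text{unit}\cdot t^{a+b}\rho_{a,b}(D)^{-1}F .
\end{equation}
The operator $\rho_{a,b}(D)$ multiplies $x_3$ and $y_3$ by $t$, and the elements of $W_{a,b}$ have degree at most $a+b$ in these two variables. So \eqref{modification} is holomorphic, and $C$ has no pole along $q_7=0$.

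At $t=0$ the vector $L_7$ is a multiple of $x_3$, and it is not zero because $\Omega(L)\neq0$. Complete the coordinates given by $\Psi_L$ with $x'=g^tx$ and $y'=g^ty$. In these coordinates $Z_7$ is defined by $t=x_3'=y_3'=0$, and $C$ is a unit times $C(L)(x',y')$. Hence $\mult_{Z_7}(C)$ is the order in $t$ of $\rho_{a,b}(D)C(L)$. By \eqref{modification} it exceeds the order of $F$ by $a+b$.

\smallskip
Reordering these two Aronhold sets gives the same conclusions for all $p_I$ and all $q_i$. So $C$ has no poles on $V^{\oplus7}$, and it is a polynomial.

\smallskip
\emph{Case $\#S=5$.} Take the Aronhold set
$$
(o_1;0,1),\ (o_1;0,0),\ (o_2;1,0),\ \ldots,\ (o_6;1,0),
$$
for which $S=\{3,\ldots,7\}$. Put $L_i=t^{-1/4}G_i$ for $i\in S$ and $L_i=G_i$ otherwise. Then $\Omega(L)$ has order $19/4-15/4=1$. At $t=0$ we have $L_1=L_2\neq0$, so $L$ is a smooth point of $Y_{12}$. By Lemma \ref{blowup}(ii), $\mult_{Y_{12}}(C)$ is the order of
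$$
C(L)=t^{-5d/4}C(G)=\text{unit}\cdot t^{(n-d)/4}F ,
$$
and $(n-d)/4=4a+3b+2k$.

\smallskip
A boundary divisor determines the set of those $i$ for which $G_i$ vanishes along it. After reordering we have met $35+7+21=63$ different sets $S$, hence all boundary divisors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The map $\nu$ is injective, and by Criterion \ref{criterion} it takes the given space of concomitants into $M_{a,b,k}(\Gamma_3[2])$. By Lemma \ref{rational} and Proposition \ref{boundary}, every $F$ in this space is $\nu(C)$ for a concomitant $C$ of type $(a,b)$ and degree $d$. By Criterion \ref{criterion} again, $C$ satisfies the $36$ inequalities.
\end{proof}

Writing $\mu(F)=C$, we obtain ring homomorphisms
$$
\mathcal R(\mathcal A_3[2])\xrightarrow{\ \mu\ }\mathcal C'\xrightarrow{\ \nu\ }\mathcal R(\mathcal A_3[2])[1/\chi_{18}]
$$
whose composition is the inclusion. The image of $\mu$ is spanned by the concomitants $C$ with $v_\pi(C)\geq0$ for all $\pi$. The cusp forms correspond to those for which, in addition, the $63$ numbers in Proposition \ref{boundary} are positive.

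\section{Constructing modular forms from concomitants}

The orders $w_\pi$ are additive on products, and they vanish on $l_i$ and $l_i\wedge l_j$. Besides \eqref{w0values} we have $w_J(p_I)=1$ if $I\cap J=\emptyset$ and $w_J(q_i)=1$ if $i\in J$. In the remaining cases $w_J(p_I)$ and $w_J(q_i)$ are $0$.

\begin{example}\label{basic}
From \eqref{weber}, \eqref{RJ} and Lemma \ref{conic} we find
$$
\mu(\vartheta_\pi^4)\doteq P_\pi,\qquad \mu(\chi_{18})\doteq\Delta^4,\qquad
\mu(G_1^4)\doteq l_1^4\,q_1\prod_{j\neq1}q_j^4\prod_{I\not\ni1}p_I .
$$
The last concomitant has $d=52$ and $n=132$, with $w_J=13$ and $w_0=145$. So all $v_\pi$ vanish, as they must.
\end{example}

\begin{example}
The concomitant $C=l_1\cdots l_7\prod_Ip_I\prod_iq_i^7$ has $d=100$, so $\nu(C)$ has weight $(7,0,5)$. We find $v_J(C)=0$ and $v_0(C)=3$. The three kinds of boundary orders are $1$, $1$ and $2$. Thus
$$
\nu(C)\doteq\vartheta_0^3\,G_1G_2\cdots G_7
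$$
is a cusp form of weight $(7,0,5)$ on $\Gamma_3[2]$. It is the analogue of the product of the six gradients in degree $2$.
\end{example}

For scalar-valued forms that vanish to high order at the boundary, the conditions along the hyperelliptic locus hold automatically.

\begin{corollary}
Let $k\geq0$ be even and let $r\geq3k/14$ be an integer. Consider the invariants $C'$ of degree $6k-27r$ in each $l_i$ that have multiplicity at least $2k-9r$ along every $Y_{ij}$. The map $C'\mapsto\nu(\Delta^rC')$ is an isomorphism from the space of these invariants onto the space of forms of weight $k$ on $\Gamma_3[2]$ that vanish to order at least $r$ along all boundary divisors.
\end{corollary}
\begin{proof}
Applying Proposition \ref{boundary} to $\chi_{18}$ shows that $\mult_{Y_{ij}}(\Delta)=10$. By the same proposition, the boundary conditions on $F$ say that $\mu(F)=\Delta^rC'$ with $C'$ as stated. Conversely, such a $C'$ is a polynomial of degree $14k-63r$ in the $p_I$. Since $w_J(\Delta)=7$ and $w_0(\Delta)=70$, we get
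$$
w_J(\Delta^rC')\geq7r\geq 3k/2,\qquad w_0(\Delta^rC')\geq14k+7r\geq31k/2 .
$$
These are the inequalities of Theorem \ref{main}.
\end{proof}

For $k=14$ and $r=3$ one may take for $C'$ the product of the seven $p_I$ indexed by the lines of a Fano plane. This gives forms of weight $14$ considered in \cite{GSM}.

\section{Other levels and degrees}

If we allow arbitrary monomials in the theta constants as denominators, we obtain all forms on $\Gamma_3[4,8]$, and hence on every group between $\Gamma_3[4,8]$ and $\Gamma_3$.

\begin{proposition}
The ring of vector-valued modular forms on $\Gamma_3[4,8]$ is spanned by the expressions
$$
C(G_1,\ldots,G_7)\prod_\pi\vartheta_\pi^{-r_\pi},
$$
where $C$ is a concomitant in $\mathcal C'$ and the $r_\pi$ are integers with even sum and with $r_\pi\leq w_\pi(C)$.
\end{proposition}
\begin{proof}
These expressions are modular forms on $\Gamma_3[4,8]$, by (T1), (T4) and Proposition \ref{order}. The group $\Gamma_3[2]/\Gamma_3[4,8]$ acts faithfully on the ring of scalar-valued forms; note that $-1$ acts non-trivially in odd weight. By (T4) it therefore acts faithfully on $\CC[\vartheta_m\vartheta_{m'}]$, and by (T1) each generator is an eigenvector. So the group is abelian, and each of its characters is that of a monomial of even degree in the theta constants.

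Every form on $\Gamma_3[4,8]$ is thus a sum of forms $F$, each of which becomes a form on $\Gamma_3[2]$ after multiplication by such a monomial. By Theorem \ref{main}, $F$ has the stated shape, and Proposition \ref{order} gives $r_\pi\leq w_\pi(C)$.
\end{proof}

Every ring of concomitants is a subalgebra of a polynomial ring. The following consequence of known results therefore shows that Theorem \ref{main} has no analogue in higher degree, nor for the higher principal levels in degree $3$.

\begin{proposition}
Let $g\geq4$ and $N\geq2$, or let $g=3$ and $N\geq3$. Then the ring of scalar-valued modular forms on $\Gamma_g[N]$ is not isomorphic to a subalgebra of a polynomial ring over $\CC$.
\end{proposition}
\begin{proof}
Otherwise the function field of $\mathcal A_g[N]$ would lie in a purely transcendental extension of $\CC$, and $\mathcal A_g[N]$ would be unirational. But for these values of $g$ and $N$ it is of general type, see \cite[Theorem~1.1]{Hu}.
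\end{proof}

\begin{thebibliography}{99}

\bibitem{CFG1} F.\ Cl\'ery, C.\ Faber, G.\ van der Geer:
{\sl Covariants of binary sextics and vector-valued Siegel modular forms of genus two.}
Math.\ Ann.\ \textbf{369} (2017), 1649--1669.

\bibitem{CFG3} F.\ Cl\'ery, C.\ Faber, G.\ van der Geer:
{\sl Concomitants of ternary quartics and vector-valued Siegel and Teichm\"uller modular forms of genus three.}
Selecta Math.\ \textbf{26} (2020), no.\ 55.

\bibitem{CG} F.\ Cl\'ery, G.\ van der Geer:
{\sl Tautological modular forms of level two and degree two.}
arXiv:2605.13300.

\bibitem{CG2} F.\ Cl\'ery, G.\ van der Geer:
{\sl Rings of hyperelliptic and Siegel modular forms of genus three.}
arXiv:2612.13191.

\bibitem{Do} I.\ Dolgachev:
{\sl Classical Algebraic Geometry: A Modern View.}
Cambridge University Press, 2012.

\bibitem{DO} I.\ Dolgachev, D.\ Ortland:
{\sl Point sets in projective spaces and theta functions.}
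Ast\'erisque \textbf{165} (1988).

\bibitem{FS} E.\ Freitag, R.\ Salvati Manni:
{\sl The G\"opel variety.}
arXiv:1706.05816.

\bibitem{GSM} S.\ Grushevsky, R.\ Salvati Manni:
{\sl On the Coble quartic.}
arXiv:1212.1895.

\bibitem{Hu} K.\ Hulek:
{\sl Nef divisors on moduli spaces of abelian varieties.}
In: Complex Analysis and Algebraic Geometry, de Gruyter, 2000, 255--274.

\bibitem{Ig1} J.-I.\ Igusa:
{\sl Modular forms and projective invariants.}
Amer.\ J.\ Math.\ \textbf{89} (1967), 817--855.

\bibitem{Ig2} J.-I.\ Igusa:
{\sl Theta Functions.}
Grundlehren der mathematischen Wissenschaften \textbf{194}, Springer, 1972.

\bibitem{LLR} R.\ Lercier, E.\ Lorenzo Garc\'ia, C.\ Ritzenthaler:
{\sl Stable models of plane quartics with hyperelliptic reduction.}
arXiv:1906.00795.

\bibitem{NR} E.\ Nart, C.\ Ritzenthaler:
{\sl A new proof of a Thomae-like formula for non hyperelliptic genus $3$ curves.}
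arXiv:1503.01012.

\bibitem{We} H.\ Weyl:
{\sl The Classical Groups.}
Princeton University Press, 1939.

\end{thebibliography}
\end{document}
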